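\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
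\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}

\title[Hyperbolic equations with memory of irrational order]{Recovery of all time-dependent coefficients in a hyperbolic equation with memory of irrational order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study linear hyperbolic equations whose only nonlocal term is a Caputo derivative of order $\alpha\in(0,1)$, so that waves travel at finite speed. Suppose that $\alpha$ is irrational and that the medium stays at rest, in an unknown state, during a long enough initial period. We prove that sources and receivers in two arbitrarily small sets, disjoint in space and in time, determine its later evolution. All the coefficients, including the principal ones, are recovered in the whole chronological past of the receivers, up to a time-independent change of variables and multiplication of the equation by a function. This is exactly the information contained in the data. No smallness, analyticity, convexity or nontrapping condition is imposed. If instead the medium ends in a known state of rest, one measurement suffices and no change of variables appears. Both results come from a unique continuation theorem which says that the equation has no nonradiating sources, and which holds if and only if $\alpha$ is irrational.

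\medskip\noindent
{\bf Mathematics subject classification 2020:} 35R30, 35L10, 35R11, 35B60.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Fix $n\geq2$, $T>0$ and $\alpha\in(0,1)$, and let $M$ be either $\R^n$ or a compact connected $n$-dimensional Riemannian manifold without boundary. The metric of $M$ only serves to define $\nabla$, $\dv$ and $dx$. We consider operators
\begin{equation}\label{L}
L=P+d\,\pa_t^\alpha,\qquad Pu=\rho\,\pa_t^2u+2\beta\cdot\nabla\pa_tu-\dv(a\nabla u)+b\,\pa_tu+X\cdot\nabla u+qu,
\end{equation}
where the Caputo derivative is given by
$$\pa_t^\alpha u(t)=\int_0^tk_\alpha(t-s)\pa_su(s)\,ds,\qquad k_\alpha(t)=\frac{t_+^{-\alpha}}{\Gamma(1-\alpha)}.$$
We call $L$ \emph{admissible} if its coefficients are real and smooth on $[0,T]\times M$, $\rho$ is positive, $a$ is symmetric and positive definite and, when $M=\R^n$, all coefficients are constant for large $|x|$. Thus $P$ is a general second order operator whose principal symbol defines a Lorentzian metric for which $dt$ and $\pa_t$ are timelike. For $F\in L^2((0,T)\times M)$, we denote by $u_{L,F}$ the solution, given by Proposition \ref{p1}, of
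\begin{equation}\label{eq1}
\left\{
\begin{aligned}
&Lu=F &&\textrm{in }(0,T)\times M,\\
&u(0,\cdot)=\pa_tu(0,\cdot)=0 &&\textrm{in }M.
\end{aligned}
\right.
\end{equation}

The coefficients are unknown in a compact set $K$. We assume that $K$ is the closure of a connected open set with smooth boundary and that $M\setminus K$ is nonempty and connected. If $M$ is compact, $M\setminus K$ may be an arbitrarily small ball. Given $\eps\in(0,T)$ and two nonempty open sets $\cO_1,\cO_2\Subset M\setminus K$, possibly far apart, we set
$$\Lambda_{L,\eps}:C_0^\infty((0,\eps)\times\cO_1)\ni F\mapsto u_{L,F}|_{(T-\eps,T)\times\cO_2}.$$
Our subject is the following question.
\begin{itemize}
\item[{\bf(IP)}] \emph{What does $\Lambda_{L,\eps}$ determine of the coefficients $(\rho,\beta,a,b,X,q,d)$ when $\eps$ is arbitrarily small?}
\end{itemize}

Fractional time derivatives are a standard way to model power-law absorption while respecting causality \cite{Sz}. The term $d\,\pa_t^\alpha$ has lower order than ordinary damping, and it changes neither the light cones nor the domains of dependence of $P$. Problem {\bf(IP)} therefore amounts to imaging an evolving lossy medium with linear waves of finite speed.

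Without memory, time-independent coefficients are recovered by the boundary control method \cite{Be,BK,KKL}; see \cite{LO} for disjoint data. This method relies on Tataru's theorem \cite{Ta}. It extends to coefficients analytic in time \cite{Es}, but the underlying unique continuation fails for smooth ones \cite{AB}. For smooth time dependence, most results concern lower order terms, conformal factors or ray transforms in a given geometry \cite{AFO,KO,SY}, or metrics of a special form \cite{CJLT}. Oksanen, Rakesh and Salo \cite{ORS} recently proved uniqueness for Lorentzian metrics from data on the whole boundary, when one of the two metrics is close to the Minkowski metric. Counterexamples on infinite cylinders are given in \cite{OS}. For nonlinear equations, general time-dependent geometries can be recovered from local data by the method of \cite{KLU}. For wave equations with fractional damping, sources and time-independent coefficients are studied in \cite{HKSY,Yu}.

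Our starting point is the work of Kian and Uhlmann \cite{KU}, who proposed to let nonlocal attenuation play the part that nonlinearity plays in \cite{KLU}. They introduced the data $\Lambda_{L,\eps}$ and recovered time-dependent principal coefficients for the equation $Lu+e(-\Delta)^su=F$ in $\R^n$, where $e$ is known and does not vanish in the unknown region. In their proof, the unique continuation property of the fractional Laplacian \cite{GSU} carries information instantaneously from $\cO_2$ to all of $\R^n$. Nothing of this kind is available when the speed of propagation is finite. The earlier results for purely time-fractional attenuation described in \cite[Section 1]{KU} recover time-dependent coefficients of order zero and one. Here we remove the fractional Laplacian and show that memory alone determines the whole operator.

The other work closest to ours is that of Janno \cite{Ja}, which follows \cite{JK}. He showed that a general source of finite duration in a fractional diffusion equation of irrational order is determined by boundary data, because the infinitely many branches of $p^\alpha$ supply an additional variable. We borrow this idea in Lemma \ref{l3}. It requires data for all positive times, which for diffusion equations come from analyticity in time. Waves are not analytic in time, and our main technical task is to replace this argument.

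The results are stated in Section \ref{s2}. Section \ref{s3} contains the tools, including the continuation in time of Proposition \ref{p3}. Sections \ref{s4}, \ref{s5} and \ref{s6} prove Theorems \ref{t3}, \ref{t2} and \ref{t1} respectively.

\section{Main results}\label{s2}

An admissible operator is called \emph{stationary} if it has the form
\begin{equation}\label{L0}
L_0=\rho(x)\pa_t^2+b(x)\pa_t+A+d(x)\pa_t^\alpha,\qquad A=-\dv(a(x)\nabla\,\cdot\,).
\end{equation}
It describes a medium at rest, and we call $(\rho,a)$ its principal coefficients. Two operators are said to be equal on a set if their coefficients are equal there. We fix a neighborhood $\Omega=\{x\in M:\operatorname{dist}(x,K)<r\}$ of $K$, with $r>0$ so small that $\overline\Omega\neq M$ and $\overline\Omega\setminus\operatorname{int}K$ is a smooth collar of $\pa K$.

For $\cO\subset M$ open, let $\cD^-(L,\cO)$ be the set of points of $(0,T)\times M$ that can be joined to $\{T\}\times\cO$ by a curve which is timelike for the metric of $P$. We define $\cD^+(L,\cO)$ in the same way with $\{0\}\times\cO$. Both sets are open and contain $(0,T)\times\cO$. If $\Psi$ is a diffeomorphism of $M$, acting on the variable $x$ only, we define $\Psi^*L$ by $(\Psi^*L)(u\circ\Psi)=(Lu)\circ\Psi$.

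The first theorem answers {\bf(IP)} for media that start from an unknown state of rest and then evolve arbitrarily in $K$.

\begin{thm}\label{t1}
Let $\alpha$ be irrational, and let $L_{0,1}$, $L_{0,2}$ be stationary operators that are equal on $M\setminus K$. There is $T_*>0$, depending only on $K,\Omega,\cO_1,\cO_2$ and the principal coefficients of $L_{0,1}$, $L_{0,2}$, with the following property. Let $T>T_0>T_*$, $\eps\in(0,T)$, and let $L_1$, $L_2$ be admissible operators such that, for $j=1,2$,
\begin{equation}\label{t1a}
L_j=L_{0,j}\ \textrm{ outside }[T_0,T]\times K,\qquad d_j>0\ \textrm{ on }[0,T]\times(\overline\Omega\cup\cO_1\cup\cO_2).
\end{equation}
Then $\Lambda_{L_1,\eps}=\Lambda_{L_2,\eps}$ if and only if
\begin{equation}\label{t1b}
L_1=m\,\Psi^*L_2\quad\textrm{in }\cD^-(L_1,\cO_2)
\end{equation}
for some diffeomorphism $\Psi$ of $M$ equal to the identity outside $K$ and some positive function $m\in C^\infty([0,T]\times M)$ equal to $1$ outside $[0,T]\times K$. If $L_{0,1}=L_{0,2}$, one can take $\Psi=\mathrm{id}$.
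\end{thm}

When the medium ends in a known state of rest, one source is enough.

\begin{thm}\label{t2}
Let $\alpha$ be irrational, and let $L_0$ be stationary with $d>0$ on $\overline\Omega\cup\cO_2$. Let $T>T_0>T_*$, with $T_*$ given by Theorem \ref{t3} below. There is a real function $F\in L^2((0,T)\times M)$, vanishing outside $(0,T)\times\cO_1$, with the following property. If $L_1$, $L_2$ are any admissible operators equal to $L_0$ outside $[0,T-T_0]\times K$, and if for some $\eps\in(0,T)$
$$u_{L_1,F}=u_{L_2,F}\quad\textrm{on }(T-\eps,T)\times\cO_2,$$
then $u_{L_1,F}=u_{L_2,F}$ on $(0,T)\times M$ and $\rho_1^{-1}L_1=\rho_2^{-1}L_2$ in $\cD^+(L_1,\cO_1)$.
\end{thm}

Both theorems rest on a unique continuation property. Let $\cE_T$ be the space of functions $w\in C([0,T];H^1(M))\cap C^1([0,T];L^2(M))$ such that $w(0)=\pa_tw(0)=0$.

\begin{thm}\label{t3}
Let $L_0$ be stationary with $d>0$ on $\overline\Omega\cup\cO_2$. There is $T_*>0$, depending only on $K,\Omega,\cO_2$ and the principal coefficients of $L_0$, such that for $T>T_0>T_*$ and $\eps\in(0,T)$ the following statements are equivalent.
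\begin{itemize}
\item[(i)] The order $\alpha$ is irrational.
\item[(ii)] If $w\in\cE_T$ satisfies $L_0w=0$ outside $[0,T-T_0]\times K$ and $w=0$ on $(T-\eps,T)\times\cO_2$, then $w=0$ on $(0,T)\times M$.
\end{itemize}
\end{thm}

In (ii), no equation is assumed in $[0,T-T_0]\times K$. One observation in a small window thus determines an arbitrary source supported in this set, and it determines the wave there whatever the medium was doing. For a differential operator this is false, as any $w$ with small compact support shows. Theorems \ref{t1} and \ref{t2} are also false for $d=0$, since time-dependent changes of variables then preserve the data.

The time $T_*$ depends neither on the duration or the size of the perturbation, nor on $\alpha$ or the strength of the attenuation. Caustics and trapped rays are allowed. Some lower bound on $T_0$ is needed in Theorem \ref{t1}, because changes that take place before the first wave arrives are invisible.

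The factor $m$ reflects the freedom to multiply an equation by a function, and it is fixed as soon as the operators have some structure. For instance, let $M=\R^n$ and let $P_j=-\sum_{k,l=0}^n\pa_k(|\det g_j|^{1/2}g_j^{kl}\pa_l)$ for Lorentzian metrics $g_j$. If $J$ is the Jacobian of $\Psi$, then $J\Psi^*P_2$ is the operator associated with $\Psi^*g_2$. This operator and $P_1$ are both symmetric, so \eqref{t1b} forces $m/J$ to be locally constant. Every component of $\cD^-(L_1,\cO_2)$ meets $(0,T)\times\cO_2$, hence $m=J$. Since $n+1\geq3$, we obtain $g_1=\Psi^*g_2$ in $\cD^-(L_1,\cO_2)$, conformal factor included.

Let us also say what is not proved. Our value of $T_*$ is not sharp. We do not know whether Theorems \ref{t1} and \ref{t2} hold for rational $\alpha$, and we do not treat media with no period of rest. The result of \cite{KU} needs neither irrationality nor a period of rest, and it allows less regular coefficients, but it requires the fractional Laplacian.

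The proof of Theorem \ref{t3} runs as follows. The Laplace transform turns $L_0$ into an elliptic operator $\cL(p)$, and the source into a linear form on the solutions of $\cL(p)y=0$ in $\Omega$. We measure this form in a norm built on a Carleman weight, and show that the logarithm of its size becomes subharmonic after adding a multiple of $|p|$. If the source does not radiate for a long enough time, the Phragm\'en--Lindel\"of principle forces the form to vanish. For irrational $\alpha$ we can then treat $p$ and $p^\alpha$ as independent variables, and there are enough solutions $y$ to conclude that the source is zero.

\section{Preliminary properties}\label{s3}

Elements of $\cE_T$ and sources are extended by zero to $t<0$. We write $\langle f,g\rangle$ for the bilinear pairing $\int fg\,dx$ and its extension to distributions, and we set $|u(t)|_1=\norm{u(t)}_{H^1}+\norm{\pa_tu(t)}_{L^2}$.

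\subsection{Forward problem}

If $d$ does not depend on $t$, we set $L^\sharp=P^\sharp+d\,\pa_t^\alpha$, where $P^\sharp$ is obtained from the formal transpose of $P$ by the change of variable $t\mapsto T-t$. This operator is admissible, and $L_0^\sharp=L_0$ if $L_0$ is stationary.

\begin{prop}\label{p1}
Let $L$ be admissible and $F,H\in L^2((0,T)\times M)$.
\begin{itemize}
\item[(i)] Problem \eqref{eq1} has a unique solution $u_{L,F}\in\cE_T$. If $L'$ is admissible and equal to $L$ in $\cD=\cD^-(L,\cO)$, then $u_{L',F}=u_{L,F}$ in $\cD$.
\item[(ii)] If $L$ is stationary, one may take $T=\infty$, and there are $\gamma,C>0$ such that
$$\int_0^\infty e^{-\gamma t}|u_{L,F}(t)|_1\,dt\leq C\int_0^\infty e^{-\gamma t}\norm{F(t)}_{L^2}dt.$$
\item[(iii)] If $d$ does not depend on $t$, then
\begin{equation}\label{rec}
\int_0^T\langle u_{L,F}(t),H(T-t)\rangle\,dt=\int_0^T\langle F(t),u_{L^\sharp,H}(T-t)\rangle\,dt.
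\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
Let $E$ be the solution operator of \eqref{eq1} for $d=0$. It satisfies the energy estimate
$$|EF(t)|_1\leq C\int_0^te^{\gamma_0(t-s)}\norm{F(s)}_{L^2}ds,$$
with constants independent of $T$ in the stationary case \cite[Chapter 23]{Ho}. Problem \eqref{eq1} is equivalent to $u=EF+\mathcal Ju$, where $\mathcal Ju=-E(d\,\pa_t^\alpha u)$. Since $k_\alpha\in L^1(0,T)$, we have $|\mathcal Ju(t)|_1\leq C\int_0^t|u(s)|_1ds$. Hence $\|\mathcal J^k\|\leq(CT)^k/k!$ on $\cE_T$, and the unique solution is $\sum_k\mathcal J^kEF$.

By finite speed of propagation, $EF|_{\cD}$ depends only on the restrictions to $\cD$ of $F$ and of the coefficients. Since $\pa_t$ is timelike, $(t,x)\in\cD$ implies $(s,x)\in\cD$ for $0<s<t$, so $\pa_t^\alpha u|_{\cD}$ depends only on $u|_{\cD}$. Applying these two facts to each term of the series completes the proof of (i).

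In the stationary case, $\mathcal J$ has norm at most $C\gamma^{\alpha-1}/(\gamma-\gamma_0)$ with respect to $\int_0^\infty e^{-\gamma t}|u(t)|_1dt$. Taking $\gamma$ large gives (ii).

For (iii), write $u\star v=\int_0^T\langle u(t),v(T-t)\rangle dt$ and take $u=u_{L,F}$, $v=u_{L^\sharp,H}$. Green's formula gives $Pu\star v=u\star P^\sharp v$, after approximating $Pu$ and $P^\sharp v$ in $L^2$ by test functions. Since convolutions commute, $(d\,\pa_t^\alpha u)\star v=u\star(d\,\pa_t^\alpha v)$. The sum of these identities is \eqref{rec}.
\end{proof}

We will twice use the following two operations, for $L_0$ stationary and $w\in\cE_S$. First, convolution in time with a mollifier supported in $(0,1)$ commutes with $L_0$ and produces an element of $C^\infty((-\infty,S];H^1(M))$ vanishing for $t\leq0$. It preserves the vanishing of $w$, or of $L_0w$, on a cylinder $(0,S)\times V$. Second, let $w$ have this regularity, and let $\theta\in C^\infty(\R)$ be equal to $1$ for $t\leq S-1$ and to $0$ for $t\geq S-\frac12$. Since $\pa_t^\alpha$ is causal, we have on $\R\times M$
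\begin{equation}\label{cut}
L_0(\theta w)=\theta L_0w+f,\qquad f\in L^\infty(\R;L^2(M)),\qquad f=0\ \textrm{ for }t<S-1.
\end{equation}

\subsection{Memory effect and unique continuation outside $K$}

The first lemma is the memory effect found in \cite{KJ} and used in \cite{KU}. We include the short proof.

\begin{lem}\label{l1}
Let $0<\eps<S$ and $w\in\cE_S$, and let $\cO\subset M$ be open. If $w=Lw=0$ and $d>0$ on $(S-\eps,S)\times\cO$, then $w=0$ on $(0,S)\times\cO$.
\end{lem}

\begin{proof}
The $L^2(\cO)$-valued function $t\mapsto\int_0^{S-\eps}(t-s)^{-\alpha}\pa_sw(s)ds$ is analytic for $t>S-\eps$ and vanishes on $(S-\eps,S)$, hence identically. All the Taylor coefficients of $(1-s/t)^{-\alpha}$ in $s/t$ are nonzero, so all the moments of $\pa_sw|_{\cO}$ on $(0,S-\eps)$ vanish. Thus $\pa_sw=0$ on $(0,S)\times\cO$, and $w(0)=0$ gives the claim.
\end{proof}

Next we need H\"ormander's elliptic Carleman estimate, in the presence of a complex potential of size $\tau^2$.

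\begin{lem}\label{l2}
Let $\mathcal A$ be a second order elliptic operator with smooth real coefficients on a Riemannian manifold, and let $\rho$ be a smooth function. Let $\psi$ be smooth, nonnegative and without critical points near a compact set $Y$. For $\lambda$ large enough and $\phi=e^{\lambda\psi}$, there are $C,\tau_0>0$ such that
$$\tau^{3/2}\|e^{\tau\phi}v\|_{L^2}+\tau^{1/2}\|e^{\tau\phi}\nabla v\|_{L^2}\leq C\|e^{\tau\phi}(\mathcal A+\zeta\tau^2\rho)v\|_{L^2}$$
for all $\tau\geq\tau_0$, all $\zeta\in\C$ with $|\zeta|\leq1$, and all $v\in H^2$ supported in $Y$.
\end{lem}

\begin{proof}
First order errors are absorbed for large $\tau$. By a partition of unity we may therefore work in a chart where $\psi=x_1$ and the principal symbol of $\mathcal A$ is a positive form $a\xi\cdot\xi$. Put $h=1/\tau$ and $\varkappa=\lambda\phi\geq1$, so that $\nabla\phi=\varkappa e_1$ and $\nabla\varkappa=\lambda\varkappa e_1$. The operator $Q=h^2e^{\tau\phi}(\mathcal A+\zeta\tau^2\rho)e^{-\tau\phi}$ has semiclassical principal symbol
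$$\mathsf q=a\xi\cdot\xi-\varkappa^2a_{11}+2i\varkappa\,a\xi\cdot e_1+\zeta\rho.$$
Where $\mathsf q=0$ we have $|\xi|\leq C\varkappa$, and therefore
$$\{\Re\mathsf q,\Im\mathsf q\}=4\lambda\varkappa(a\xi\cdot e_1)^2+4\lambda\varkappa^3a_{11}^2+O(\varkappa^3),$$
uniformly in $\lambda$ and $\zeta$. Fix $\lambda$ so large that this is positive. By compactness, there are $N,c>0$ with $N|\mathsf q|^2+\{\Re\mathsf q,\Im\mathsf q\}\geq c(1+|\xi|)^4$ for all $|\zeta|\leq1$. Write $Q=Q_1+iQ_2$ with $Q_1,Q_2$ symmetric. For small $h$, G\aa rding's inequality gives
$$\|Qu\|^2\geq h\Big(\big(NQ_1^2+NQ_2^2+\tfrac ih[Q_1,Q_2]\big)u,u\Big)_{L^2}\geq c'h\big(\|u\|^2+\|h\nabla u\|^2\big)$$
for test functions $u$. We take $u=e^{\tau\phi}v$ and conclude by density.
\end{proof}

The following proposition adapts Robbiano's method \cite{Ro} to equations with memory; see also \cite{BDU}. What matters for us is that the loss of time $T_1$ does not depend on $S$.

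\begin{prop}\label{p2}
Let $L_0$ be stationary, and let $\cO,\cC\Subset M\setminus K$ be nonempty open sets. There is $T_1>1$, depending only on $K,\cO,\cC$ and the principal coefficients, with the following property. If $S>T_1$ and $w\in\cE_S$ satisfies $L_0w=0$ on $(0,S)\times(M\setminus K)$ and $w=0$ on $(0,S)\times\cO$, then $w=0$ on $(0,S-T_1)\times\cC$.
\end{prop}

\begin{proof}
Choose a smooth connected open set $Z\Subset(-1,1)\times(M\setminus K)$ containing $[-\frac12,\frac12]\times\overline{\cC}$ and meeting $(-1,1)\times\cO$. As in \cite{FI}, there is $\psi\in C^\infty(\overline Z)$, positive in $Z$ and zero on $\pa Z$, whose critical points all lie in $Z\cap((-1,1)\times\cO)$. It is obtained by moving the critical points of a Morse function with a diffeomorphism. Let $\phi=e^{\lambda\psi}$ be given by Lemma \ref{l2} for $\mathcal A=-\rho\,\pa_s^2+A$ on $\overline Z\setminus((-1,1)\times\cO)$; the proof of that lemma only uses $\psi\geq0$ on the compact set itself. Choose $\sigma>0$ such that $\phi\geq1+2\sigma$ on $[-\frac12,\frac12]\times\overline{\cC}$, and $\chi_0\in C_0^\infty(Z)$ equal to $1$ where $\phi\geq1+\sigma$. We define $T_1>1$ by
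\begin{equation}\label{T1}
(T_1-1)^2/4=1+\sigma^{-1}\max\phi.
\end{equation}

After mollifying, we may assume that $w$ is smooth in time. Let $v=\theta w$ and $f$ be as in \eqref{cut}. For $\mu\geq1$, put
$$G_\mu v(s,x;t)=\Big(\frac\mu{2\pi}\Big)^{1/2}\int_\R e^{-\mu(t+is-t')^2/2}v(t',x)\,dt'.$$
We regard $W=G_\mu v$ as a function of $(s,x)\in Z$ with values in $\cH=L^2((-\infty,S-T_1);e^{-2t}dt)$. It vanishes for $x\in\cO$. Since $G_\mu$ commutes with $L_0$ and $\pa_tW=-i\pa_sW$, we have
\begin{equation}\label{p2a}
\mathcal AW=G_\mu f+ib\,\pa_sW+id\,k_\alpha*\pa_sW\quad\textrm{in }Z,
\end{equation}
and convolution with the causal kernel $k_\alpha$ is bounded on $\cH$. Young's inequality and the support property of $f$ give
$$\|W\|_{H^1(Z;\cH)}\leq Ce^{\mu/2},\qquad\|G_\mu f\|_{L^2(Z;\cH)}\leq Ce^{\mu/2-\mu(T_1-1)^2/4},$$
with $C$ independent of $\mu$.

The components of $\chi_0W$ in an orthonormal basis of $\cH$ belong to $H^2$, by \eqref{p2a} and elliptic regularity. We apply Lemma \ref{l2} with $\zeta=0$ to each of them and sum the squares. For large $\tau$, the terms containing $\pa_s(\chi_0W)$ are absorbed. The terms containing derivatives of $\chi_0$ are supported where $\phi\leq1+\sigma$. This yields
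$$\|W\|_{H^1((-\frac12,\frac12)\times\cC;\cH)}\leq Ce^{\mu/2}\big(e^{-\sigma\tau}+e^{\tau\max\phi-\mu(T_1-1)^2/4}\big).$$
For $\tau=\mu/\sigma$, the right-hand side is $O(e^{-\mu/2})$ by \eqref{T1}. Hence $W|_{s=0}$ tends to zero in $L^2(\cC;\cH)$ as $\mu\to\infty$. It also tends to $v$, and $v=w$ for $t<S-T_1$.
\end{proof}

\subsection{Continuation in time}

Let $\Sigma=\{p\in\C\setminus\{0\}:-\pi/2<\arg p<3\pi/2\}$, and define $p^\alpha$ on $\Sigma$ with this choice of argument. To a stationary operator \eqref{L0} we associate
$$\cL(p,z)=A+p^2\rho+pb+zd,\qquad\cL(p)=\cL(p,p^\alpha),$$
$$N(p)=\{y\in H^1(\Omega):\ \cL(p)y=0\textrm{ in }\Omega\}.$$
The next proposition is the central step of the article. For the wave equation without memory, continuation of boundary data in time is known from the boundary control method \cite{KL}. Our argument is different. It bounds from below the curvature of the bundle $p\mapsto N(p)$, in the spirit of Berndtsson's computation for spaces of holomorphic functions \cite{Ber}, with a Carleman estimate in place of the $\overline\pa$-estimate.

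\begin{prop}\label{p3}
Let $\ell\in\{1,2\}$, and let $N_j(p)$, $1\leq j\leq\ell$, be associated with $\ell$ stationary operators. There is $T_2>0$, depending only on $\Omega$ and their principal coefficients, with the following property. Let $\cB_p$, $p\in\Sigma$, be a holomorphic family of bounded $\ell$-linear forms on $H^1(\Omega)$, and let $\mu(p)$ be the norm of the restriction of $\cB_p$ to $\prod_jN_j(p)$. Assume that $\mu(p)\leq Ce^{C|p|}$ for $\Im p\geq0$, $|p|\geq1$, and that for large $r>0$
\begin{equation}\label{p3a}
\mu(r)\leq Ce^{-S_+r},\qquad\mu(-r)\leq Ce^{S_-r},\qquad\textrm{where }S_+-S_->T_2.
\end{equation}
Then $\mu(p)=0$ whenever $\Im p$ is large enough.
\end{prop}

\begin{proof}
Choose a relatively compact open set $\Omega'\Supset\Omega$ with $\overline{\Omega'}\neq M$, and a function $\psi\geq0$ without critical points near $\overline{\Omega'}$. In $\R^n$ we take an affine function. On a compact manifold we move the critical points of a Morse function out of $\overline{\Omega'}$. Let $\phi=e^{\lambda\psi}$ be such that Lemma \ref{l2} holds on $\overline{\Omega'}$ for each of the $\ell$ operators. We equip $H^1(\Omega)$ with the norms
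$$\|y\|_p^2=\int_\Omega e^{-2|p|\phi}\big(|y|^2+|p^{-1}\nabla y|^2\big)dx.$$
We fix $p_0\in\Sigma$ with $\tau=|p_0|>r_0$, where $r_0\geq1$ is large and may depend on all the coefficients. In Steps 1 and 2 we drop the index $j$, and the constants depend only on $\Omega$, $\Omega'$, $\phi$ and the principal coefficients. We write $\cL(p)=A+V_p$. For $r_0$ large we have $|V_{p_0}|\leq C\tau^2$ and $|V'_{p_0}|\leq C\tau$, where $V_p'=\pa_pV_p$.

\textbf{Step 1.} We construct a linear map $\cR:L^2(\Omega)\to H^1(\Omega)$ such that
\begin{equation}\label{p3b}
\cL(p_0)\cR f=f\ \textrm{ in }\Omega,\qquad\|\cR f\|_{p_0}\leq C\tau^{-3/2}\|e^{-\tau\phi}f\|_{L^2(\Omega)}.
\end{equation}
Apply Lemma \ref{l2} with $\zeta=p_0^2/\tau^2$. The term $p_0b+p_0^\alpha d$ is $O(\tau)$ and is absorbed for $r_0$ large, so
$$\tau^{3/2}\|e^{\tau\phi}v\|_{L^2}\leq C\|e^{\tau\phi}\cL(p_0)v\|_{L^2},\qquad v\in C_0^\infty(\Omega').$$
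The functional $e^{\tau\phi}\cL(p_0)v\mapsto\int_\Omega fv\,dx$ is therefore bounded on a subspace of $L^2(\Omega')$. We extend it by continuity, and by zero on the orthogonal complement. Since $\cL(p_0)$ is its own transpose, we obtain a function $u$, depending linearly on $f$, such that
$$\cL(p_0)u=1_\Omega f\ \textrm{ in }\Omega',\qquad\|e^{-\tau\phi}u\|_{L^2(\Omega')}\leq C\tau^{-3/2}\|e^{-\tau\phi}f\|_{L^2(\Omega)}.$$
By elliptic regularity, $u\in H^2_{loc}(\Omega')$. Multiply the equation by $\eta^2e^{-2\tau\phi}\overline u$, where $\eta\in C_0^\infty(\Omega')$ equals $1$ on $\Omega$, and integrate by parts. This gives
$$\|e^{-\tau\phi}\nabla u\|_{L^2(\Omega)}\leq C\tau\|e^{-\tau\phi}u\|_{L^2(\Omega')}+C\tau^{-1}\|e^{-\tau\phi}f\|_{L^2(\Omega)},$$
so $\cR f=u|_\Omega$ satisfies \eqref{p3b}.

For $p$ near $p_0$, the operator $J(p)=(I+\cR(V_p-V_{p_0}))^{-1}$ is an isomorphism of $H^1(\Omega)$ depending holomorphically on $p$. Since $\cL(p)J(p)=\cL(p_0)$, we have
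\begin{equation}\label{p3c}
N(p)=J(p)N(p_0).
\end{equation}

\textbf{Step 2.} Let $y_0\in N(p_0)$ with $\|y_0\|_{p_0}=1$. We construct a holomorphic function $y(p)\in N(p)$, defined near $p_0$, such that $y(p_0)=y_0$ and
\begin{equation}\label{p3d}
\Delta_p\log\|y(p)\|_p\leq C_1/\tau\quad\textrm{at }p=p_0,
\end{equation}
where $\Delta_p=4\pa_p\pa_{\overline p}$. Put $c_0=\overline{p_0}/\tau$ and
$$y_*=c_0\big(\phi y_0-\cR[A,\phi]y_0\big),\qquad y(p)=J(p)\big(y_0+(p-p_0)y_*\big).$$
Since $\cL(p_0)(\phi y_0)=[A,\phi]y_0\in L^2(\Omega)$, we have $y_*\in N(p_0)$, and hence $y(p)\in N(p)$. Moreover
$$y'(p_0)=c_0\phi y_0+\varrho,\qquad\varrho=-\cR\big(c_0[A,\phi]y_0+V'_{p_0}y_0\big).$$
The function to which $\cR$ is applied has weighted $L^2$ norm at most $C\tau$, so \eqref{p3b} gives $\|\varrho\|_{p_0}\leq C\tau^{-1/2}$.

The vector $Y(p)=(y(p),p^{-1}\nabla y(p))$ is holomorphic in $p$, and
$$Y'(p_0)-c_0\phi Y(p_0)=\big(\varrho,\ p_0^{-1}\nabla\varrho+p_0^{-1}c_0y_0\nabla\phi-p_0^{-2}\nabla y_0\big).$$
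Therefore
\begin{equation}\label{p3e}
\int_\Omega e^{-2\tau\phi}|Y'(p_0)-c_0\phi Y(p_0)|^2dx\leq C/\tau.
\end{equation}
Let $I(p)=\|y(p)\|_p^2=\int_\Omega e^{-2|p|\phi}|Y(p)|^2dx$. Using $2\pa_p|p|=\overline p/|p|$ and $\pa_{\overline p}(\overline p/|p|)=1/(2|p|)$, we find
$$\pa_p\pa_{\overline p}I(p_0)=\int_\Omega e^{-2\tau\phi}\Big(|Y'(p_0)-c_0\phi Y(p_0)|^2-\frac\phi{2\tau}|Y(p_0)|^2\Big)dx.$$
This is at most $C/\tau$, by \eqref{p3e} and $\phi>0$. As $I(p_0)=1$ and $\pa_p\pa_{\overline p}\log I\leq I^{-1}\pa_p\pa_{\overline p}I$, we obtain \eqref{p3d}.

\textbf{Step 3.} Let $\delta(p)$ be the norm of $\cB_p$ on $\prod_jN_j(p)$ when each factor carries the norm $\|\cdot\|_p$. It is continuous in $p$ by \eqref{p3c}. Let $\kappa=\ell C_1+1$, with $C_1$ valid for all $j$. We show that
$$U(p)=\log\delta(p)+\kappa|p|$$
is subharmonic in $\{p\in\Sigma:|p|>r_0\}$, the constant $-\infty$ being allowed.

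Take unit vectors $y_{0,j}\in N_j(p_0)$ and the corresponding functions $y_j(p)$ of Step 2. Since $\Delta_p|p|=1/|p|$, the function
$$U_0(p)=\kappa|p|-\sum_j\log\|y_j(p)\|_p$$
satisfies $\Delta_pU_0(p_0)\geq1/\tau$. The vector $y_j(p)$ is the image of $y_{0,j}$ under a fixed holomorphic family of bounded operators, equal to the identity at $p_0$. So the third derivatives of $U_0$ are bounded near $p_0$, uniformly with respect to the $y_{0,j}$. Hence $U_0$ is subharmonic in a disc centered at $p_0$ that does not depend on the $y_{0,j}$. In this disc,
$$\log\big|\cB_p\big(y_1(p),\dots,y_\ell(p)\big)\big|+U_0(p)$$
is a subharmonic minorant of $U$. The supremum of its value at $p_0$ over all choices of the $y_{0,j}$ is $U(p_0)$. Thus $U$ satisfies the sub-mean value inequality on small circles centered at $p_0$, which proves the claim.

\textbf{Step 4.} For $|p|\geq1$ we have $\|y\|_{H^1(\Omega)}\leq|p|e^{|p|\max\phi}\|y\|_p$, where the maximum is taken over $\overline\Omega$. Hence $U(p)\leq\log\mu(p)+\kappa'|p|$ with $\kappa'=\kappa+\ell(1+\max\phi)$. We set $T_2=2\kappa'$, so that $c=\frac12(S_+-S_-)-\kappa'$ is positive.

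Fix $r_1>r_0$ such that \eqref{p3a} holds for $r\geq r_1$, and let $\Pi=\{\Im p\geq0,\ |p|\geq r_1\}$. For $k>0$, consider the subharmonic function
$$U_k(p)=U(p)+\frac{S_++S_-}2\Re p-\frac{2c}\pi\Im\big(p\log(-ip)\big)+k\Im p.$$
The harmonic function $\Im(p\log(-ip))$ equals $-\pi r/2$ at $p=\pm r$, and $r\log r$ at $p=ir$. By \eqref{p3a}, we have $U_k\leq C+kr_1$ on $\pa\Pi$, with $C$ independent of $k$. Moreover, $U_k$ is bounded above on the imaginary half-axis in $\Pi$, and $U_k(p)\leq C_k|p|\log(2+|p|)$ in $\Pi$. The Phragm\'en--Lindel\"of principle in the two quadrants shows that $U_k$ is bounded above in $\Pi$. The maximum principle then gives $U_k\leq C+kr_1$ in all of $\Pi$. Letting $k\to\infty$ at a point where $\Im p>r_1$, we get $U(p)=-\infty$, that is, $\mu(p)=0$.
\end{proof}

The operators $\cL(p,z):H_0^1(\Omega)\to H^{-1}(\Omega)$ form a polynomial family of Fredholm operators, invertible at $(0,0)$. For $h\in H^{1/2}(\pa\Omega)$, let $\cP(p,z)h$ be the solution of $\cL(p,z)y=0$ in $\Omega$ with $y|_{\pa\Omega}=h$, whenever this problem is uniquely solvable. The map $\cP$ is holomorphic near $(0,0)$. The next lemma, based on the idea of \cite{Ja}, is the only place where irrationality is used.

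\begin{lem}\label{l3}
Let $\alpha$ be irrational, and let $\cB_{p,z}$, $(p,z)\in\C^2$, be an entire family of bounded $\ell$-linear forms on $H^1(\Omega)$. Assume that $\cB_{p,p^\alpha}$ vanishes on $\prod_jN_j(p)$ for all $p$ in a nonempty open subset of $\Sigma$. Then, for all $h_j\in H^{1/2}(\pa\Omega)$ and all $(p,z)$ near $(0,0)$,
$$\Theta(p,z):=\cB_{p,z}\big(\cP_1(p,z)h_1,\dots,\cP_\ell(p,z)h_\ell\big)=0.$$
\end{lem}

\begin{proof}
By the analytic Fredholm theorem, $\zeta\mapsto\Theta(e^\zeta,e^{\alpha\zeta})$ is meromorphic in $\C$. It vanishes on an open set, hence identically. So for small $p=e^\zeta$, the function $\Theta(p,\cdot)$ vanishes at the points $e^{\alpha\zeta}e^{2\pi ik\alpha}$, $k\in\mathbb Z$. These are infinitely many distinct points of a small circle, and therefore $\Theta(p,\cdot)=0$.
\end{proof}

We also record the residues of $\cP$. Assume that $d>0$ on $\overline\Omega$ and that $p$ is real. The Dirichlet realization of $d^{-1}\cL(p,0)$ is selfadjoint in $L^2(\Omega;d\,dx)$ and has compact resolvent, so $\cP(p,\cdot)$ is meromorphic in $\C$ with simple poles. Let $\varphi_1,\dots,\varphi_k$ be a real orthonormal basis of the eigenspace of an eigenvalue $\lambda$, and let $\pa_\nu$ be the conormal derivative associated with $a$. Green's formula gives $(\lambda+z)\langle d\,\cP(p,z)h,\varphi_i\rangle=-\int_{\pa\Omega}h\,\pa_\nu\varphi_i$, and hence
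\begin{equation}\label{res}
\operatorname{Res}_{z=-\lambda}\cP(p,z)h=-\sum_{i=1}^k\Big(\int_{\pa\Omega}h\,\pa_\nu\varphi_i\Big)\varphi_i.
\end{equation}
By elliptic unique continuation, the functions $\pa_\nu\varphi_i$ are linearly independent. So the residues \eqref{res} fill the whole eigenspace as $h$ varies.

\subsection{Singularities}

We denote by $(\omega,\xi)$ the variables dual to $(t,x)$. The operator $\pa_t^\alpha$ is not pseudodifferential on $\R\times M$, but it acts like one away from $\omega=0$.

\begin{lem}\label{l4}
For every $\sigma>0$ there is a properly supported pseudodifferential operator $\mathcal M_\sigma$ on $\R\times M$, with symbol in $S^\alpha_{1,0}$ and elliptic in $\Gamma_\sigma=\{|\omega|>\sigma|\xi|\}$, such that
$$\WF(\pa_t^\alpha u-\mathcal M_\sigma u)\cap\Gamma_\sigma=\emptyset$$
for all $u\in H^1_{loc}(\R\times M)$ vanishing for $t<0$.
\end{lem}

\begin{proof}
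Let $\vartheta\in C_0^\infty(\R)$ be equal to $1$ near $0$, and write $\pa_t^\alpha u=(\vartheta k_\alpha)'*u+((1-\vartheta)k_\alpha)'*u$. All the time derivatives of the last term are in $L^2_{loc}$, so its wave front set lies in $\{\omega=0\}$. The first term is $\mathsf m(D_t)u$, where $\mathsf m$ is smooth and $\mathsf m(\omega)-(i\omega)^\alpha$ decreases rapidly at infinity with all its derivatives.

Take a locally finite partition of unity $(\chi_i)$ on $\R\times M$, with compact supports lying over charts of $M$. Take cutoffs $\tilde\chi_i$ of the same kind, equal to $1$ near $\supp\chi_i+(\supp\vartheta\times\{0\})$, so that $\mathsf m(D_t)=\sum_i\tilde\chi_i\mathsf m(D_t)\chi_i$. In each chart, let $\varsigma_i(\omega,\xi)$ be a symbol of order zero, supported in $\{|\omega|\geq\sigma_i|\xi|\}$ and equal to $1$ where $|\omega|\geq\max(1,2\sigma_i|\xi|)$. Then $\mathsf m\varsigma_i\in S^\alpha_{1,0}$, and $(\mathsf m(1-\varsigma_i))(D)\chi_iu$ has wave front set in $\{|\omega|\leq2\sigma_i|\xi|\}$ by \cite[Lemma 8.1.7]{Ho}. For small $\sigma_i>0$, the operator $\mathcal M_\sigma=\sum_i\tilde\chi_i(\mathsf m\varsigma_i)(D)\chi_i$ has the required properties.
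\end{proof}

Since $a$ is positive definite, the characteristic set of $P$ lies in $\Gamma_\sigma$ for small $\sigma$. There $L$ may be replaced by $\tilde L=P+d\,\mathcal M_\sigma$, which has the same real principal symbol as $P$. We will use two theorems on such operators \cite[Theorems 26.1.4 and 26.1.5]{Ho}. Let $I$ be a compact bicharacteristic segment and $s\in\R$.
\begin{itemize}
\item[(H1)] If $\tilde Lu\in H^s$ microlocally on $I$ and $u\in H^{s+1}$ at one point of $I$, then $u\in H^{s+1}$ on $I$.
\item[(H2)] If $I$ projects injectively to the cosphere bundle, there is $v\in\bigcap_{s'<s}H^{s'}_{loc}$ such that $\WF(v)$ is the cone generated by $I$, $\WF(\tilde Lv)$ is the cone generated by the endpoints of $I$, and $v\notin H^s$ at every point of $I$.
\end{itemize}

\section{Proof of Theorem \ref{t3}}\label{s4}

From now on we fix $\chi\in C_0^\infty(\Omega)$ equal to $1$ near $K$, and an open set $\cC$ with $\supp\nabla\chi\subset\cC\Subset M\setminus K$. Let $T_1$ be given by Proposition \ref{p2} for $\cO=\cO_2$, let $T_2$ be given by Proposition \ref{p3} for $\ell=1$, and set $T_*=T_1+T_2+2$. Steps 1 to 3 show that (i) implies (ii), and Step 4 proves the converse.

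\textbf{Step 1.} Let $w$ be as in (ii). We first localize it. By Lemma \ref{l1}, $w=0$ on $(0,T)\times\cO_2$. By Proposition \ref{p2}, $w=0$ on $(0,S)\times\cC$, where $S=T-T_1$. It suffices to show that the mollifications of $w$ vanish. We may thus assume that $w$ is smooth in time, and that $G=L_0w$ is a smooth $H^{-1}(M)$-valued function supported in $[0,T-T_0+1]\times K$.

For $t<S$ we have $L_0(\chi w)=G$. Since $S-1>T-T_0+1$, formula \eqref{cut} applied to $\chi w$ shows that $v=\theta\chi w$ satisfies
\begin{equation}\label{t3a}
L_0v=G+f\quad\textrm{on }\R\times M.
\end{equation}
Here $v$ has compact support in $\R\times\Omega$, and $f\in L^\infty(\R;L^2(M))$ is supported in $[S-1,\infty)\times\supp\chi$.

\textbf{Step 2.} The Laplace transform $\hat G(p)=\int e^{-pt}G(t)dt$ is entire, with values in the elements of $H^{-1}(M)$ supported in $K$. So $\cB_p(y)=\langle\hat G(p),y\rangle$ is an entire family of bounded linear forms on $H^1(\Omega)$. With the notation of Proposition \ref{p3},
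$$\mu(p)\leq Ce^{(T-T_0+1)|p|}.$$
For $r>0$, equation \eqref{t3a} gives $\cL(r)\hat v(r)=\hat G(r)+\hat f(r)$. If $y\in N(r)$, then $\langle\cL(r)\hat v(r),y\rangle=0$, because $\hat v(r)\in H^1$ has compact support in $\Omega$. Hence $\cB_r(y)=-\langle\hat f(r),y\rangle$, and
$$\mu(r)\leq Ce^{-(S-1)r},\qquad r\geq1.$$
Since $(S-1)-(T-T_0+1)=T_0-T_1-2>T_2$, Proposition \ref{p3} shows that $\cB_p$ vanishes on $N(p)$ for large $\Im p$.

\textbf{Step 3.} Lemma \ref{l3} now gives
$$\langle\hat G(p),\cP(p,z)h\rangle=0,\qquad h\in H^{1/2}(\pa\Omega),$$
for $(p,z)$ near $(0,0)$. Fix a small real $p$ and continue this identity meromorphically in $z$. By \eqref{res}, $\hat G(p)$ annihilates every Dirichlet eigenfunction of $d^{-1}\cL(p,0)$. These eigenfunctions span a dense subspace of $H_0^1(\Omega)$, so $\hat G(p)=0$. As $\hat G$ is entire, $G=0$. The uniqueness in Proposition \ref{p1} gives $w=0$.

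\textbf{Step 4.} Suppose that $\alpha=k/N$ with integers $0<k<N$. On the interior of $K$, write $L_0=d(\pa_t^\alpha-B)$, where $B$ is a second order differential operator with time-independent coefficients. The differential operator $\pa_t^k-B^N$ has order $2N$, so there is $\varphi\in C_0^\infty((0,T-T_0)\times\operatorname{int}K)$ with $(\pa_t^k-B^N)\varphi\neq0$. Put
$$w=\sum_{j=0}^{N-1}B^{N-1-j}(\pa_t^\alpha)^j\varphi.$$
On smooth functions vanishing for $t\leq0$, the operators $\pa_t^\alpha$ and $B$ commute and $(\pa_t^\alpha)^N=\pa_t^k$. Hence $L_0w=d(\pa_t^k-B^N)\varphi$ is nonzero and supported in $[0,T-T_0]\times K$, while $w$ vanishes for $x\notin K$. So (ii) fails. \qed

\section{Proof of Theorem \ref{t2}}\label{s5}

We build a source whose wave is singular along many rays, and then read the operator from these singularities. Encoding many experiments in the singularities of one source is an idea found in \cite{HLO}. The proof has four steps.

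\textbf{Step 1.} We construct $F$ using only $L_0$. Let $Y=(0,T)\times\cO_1$, and let $(\zeta_k)_{k\geq1}$ be dense in the set of characteristic covectors of $L_0$ over $Y$ with $\omega>0$. The function $t$ is strictly monotone along bicharacteristics, and we orient them by increasing $t$. Let $I_k$ be a short bicharacteristic segment over $Y$, going from $\zeta_k$ to a later point $\zeta_k'$.

Let $v_k$ be given by (H2) for $\tilde L_0$, $I_k$ and $s=3k+3$. After multiplication by a cutoff, $v_k$ has compact support in $Y$. Choose $\eta_k\in C_0^\infty(Y)$ equal to $1$ near the base point of $\zeta_k$ and to $0$ near that of $\zeta_k'$, and put $F_k=2\Re(\eta_k\tilde L_0v_k)$. Complex conjugation changes the sign of covectors, so
$$F_k\in H^{3k}(\R\times M),\qquad\WF(F_k)\cap\{\omega>0\}=\R_+\zeta_k.$$
We set $F=\sum_kc_kF_k$, where $c_k>0$ and $c_k\|F_k\|_{H^{3k}}\leq2^{-k}$.

\textbf{Step 2.} Let $L_1$, $L_2$ be as in the theorem. The function $w=u_{L_1,F}-u_{L_2,F}$ satisfies $L_0w=0$ outside $[0,T-T_0]\times K$ and vanishes on $(T-\eps,T)\times\cO_2$. By Theorem \ref{t3}, $w=0$. Writing $u=u_{L_1,F}$, we obtain
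\begin{equation}\label{t2a}
(\rho_1^{-1}L_1-\rho_2^{-1}L_2)u=0\quad\textrm{in }(0,T)\times\operatorname{int}K.
\end{equation}

\textbf{Step 3.} Extend $L_1$ to an admissible operator on $\R\times M$ whose coefficients do not depend on $t$ for large positive or negative $t$, and extend $u$ as a solution of $L_1u=F$. Causal curves have bounded speed. So the metric is globally hyperbolic, and every bicharacteristic reaches the region $t<0$, where all our solutions vanish. Let $\cN$ be the part of the characteristic set of $L_1$ where $\omega>0$, and let
$$\cD=\cD^+(L_1,\cO_1)\cap((0,T)\times\operatorname{int}K).$$
We claim that, for every $z\in\cD$, the set $\WF(u)$ contains a nonempty open subset of the fiber $\cN_z$.

Let $u_k=u_{L_1,F_k}$, and let $\gamma_k$ be the cone generated by the forward half-bicharacteristic of $L_1$ starting at $\zeta_k$. By (H1), $u_k$ is microlocally smooth on $\cN\setminus\gamma_k$. Since $L_1=L_0$ on $Y$, Lemma \ref{l4} shows that the wave front set of $L_1(u_k-v_k)$ meets $\cN$ only in $\R_+\zeta_k'$. Hence $u_k-v_k$ is microlocally smooth at the interior points of $I_k$, and $u_k\notin H^{3k+3}$ there. By (H1) again, $u_k\notin H^{3k+3}$ at every point of $\gamma_k\setminus\R_+\zeta_k$.

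Let $\zeta\in\bigcup_k\gamma_k$ lie over $\cD$, and let $j$ be the smallest index with $\zeta\in\gamma_j$. The functions $u_k$ with $k<j$ are smooth at $\zeta$. The source $\sum_{k>j}c_kF_k$ belongs to $H^{3j+3}$, so its solution is in $H^{3j+4}$ at $\zeta$. Finally $u_j\notin H^{3j+3}$ at $\zeta$. Therefore $\zeta\in\WF(u)$. Since $\WF(u)$ is closed and $(\zeta_k)$ is dense, $\WF(u)$ contains every point of $\cN$ over $\cD$ whose backward bicharacteristic passes over $Y$.

These points form an open subset of $\cN$, and it remains to find one above each $z\in\cD$. Choose $x_0\in\cO_1$ such that $(0,x_0)$ lies in the chronological past $I^-(z)$, and let $t_0=\sup\{t:(t,x_0)\in I^-(z)\}$. Then $0<t_0<T$, and $(t_0,x_0)\in Y$ belongs to $\overline{I^-(z)}\setminus I^-(z)$. By global hyperbolicity, this point is joined to $z$ by a null geodesic \cite[Chapter 14]{ON}. Its lift to $\cN$ is the required bicharacteristic, and the claim is proved.

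\textbf{Step 4.} Write
$$\rho_1^{-1}L_1-\rho_2^{-1}L_2=Q+d_*\pa_t^\alpha,$$
where $Q$ is a differential operator of order at most two without a $\pa_t^2$ term. The fiber $\cN_z$ is the graph
$$\omega=\rho_1^{-1}\Big(-\beta_1\cdot\xi+\sqrt{(\beta_1\cdot\xi)^2+\rho_1\,a_1\xi\cdot\xi}\,\Big).$$
As $n\geq2$, the square root is not a rational function of $\xi$ on any open set. Hence a polynomial of degree at most one in $\omega$ that vanishes on a nonempty open subset of $\cN_z$ is zero.

By \eqref{t2a}, Lemma \ref{l4} and microlocal ellipticity, the second order symbol of $Q$ vanishes on $\WF(u)\cap\cN$ over $\cD$. By Step 3 it vanishes identically over $\cD$. Then $Q+d_*\mathcal M_\sigma$ has order one in $\cD$, with the same principal symbol as $Q$ because $\alpha<1$. The same argument shows that this symbol is zero. Thus $Q$ is the multiplication by a function $q_*$ in $\cD$.

If $d_*(z)\neq0$ at some $z\in\cD$, then $q_*+d_*\mathcal M_\sigma$ is elliptic of order $\alpha$ on $\cN_z$, which contradicts Step 3. So $d_*=0$ and $q_*u=0$ in $\cD$. By Step 3, $u$ does not vanish on any open subset of $\cD$, so $q_*=0$. This proves that $\rho_1^{-1}L_1=\rho_2^{-1}L_2$ in $\cD$. For $x\notin\operatorname{int}K$, the equality holds by assumption and continuity. \qed

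\section{Proof of Theorem \ref{t1}}\label{s6}

Let $T_1$ be such that Proposition \ref{p2} holds for $L_{0,1}$, for the set $\cC$ of Section \ref{s4}, and for both $\cO=\cO_1$ and $\cO=\cO_2$. Let $T_2$ be given by Proposition \ref{p3} for the pair $L_{0,1},L_{0,2}$. We take for $T_*$ the larger of $2T_1+T_2+2$ and the time given by Theorem \ref{t3} for $L_{0,1}$, with $\cO_1$ in place of $\cO_2$.

If $\Psi$ and $m$ are as in the statement and $F$ vanishes for $x\in K$, then
\begin{equation}\label{gauge}
u_{m\Psi^*L,F}=u_{L,F}\circ\Psi,
\end{equation}
and this function equals $u_{L,F}$ for $x\notin K$. Together with Proposition \ref{p1}(i), this shows that \eqref{t1b} implies $\Lambda_{L_1,\eps}=\Lambda_{L_2,\eps}$.

Conversely, assume that $\Lambda_{L_1,\eps}=\Lambda_{L_2,\eps}$. We may suppose that $\eps<1$. The first three steps identify the state of rest, and the fourth recovers the evolution.

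\textbf{Step 1.} We enlarge the sets on which the data are known. Let $F\in C_0^\infty((0,\eps)\times\cO_1)$. The difference $u_{L_1,F}-u_{L_2,F}$ is annihilated by $L_{0,1}$ for $x\notin K$, so Lemma \ref{l1} gives
\begin{equation}\label{t1c}
u_{L_1,F}=u_{L_2,F}\quad\textrm{on }(0,T)\times\cO_2.
\end{equation}
Let $U_{j,F}$ be the solution for $L_{0,j}$, defined for all $t\geq0$. It equals $u_{L_j,F}$ for $t\leq T_0$. By \eqref{t1c} and Proposition \ref{p2}, $U_{1,F}=U_{2,F}$ on $(0,S)\times\cC$, where $S=T_0-T_1$.

Now let $H(t,x)=1_{(0,1)}(t)h(x)$, where $h\in L^2(M)$ vanishes outside $\cC$. We use \eqref{rec} on the interval $(0,S)$. Since $L_{0,j}^\sharp=L_{0,j}$ and $F$ is arbitrary, we get $U_{1,H}=U_{2,H}$ on $(S-\eps,S)\times\cO_1$. A second application of Lemma \ref{l1} and Proposition \ref{p2} yields
\begin{equation}\label{t1d}
U_{1,H}=U_{2,H}\quad\textrm{on }(0,S')\times\cC,\qquad S'=T_0-2T_1.
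\end{equation}

\textbf{Step 2.} In this step and the next, $\rho_j,b_j,a_j,d_j$ denote the coefficients of $L_{0,j}$. We show that the Dirichlet-to-Neumann maps satisfy
\begin{equation}\label{t1e}
\pa_\nu\cP_1(p,z)=\pa_\nu\cP_2(p,z)\quad\textrm{for }(p,z)\textrm{ near }(0,0).
\end{equation}
For large $r>0$, the operator $\cL_j(r):H^1(M)\to H^{-1}(M)$ is coercive. Its inverse $R_j(r)$ is symmetric, and $\hat U_{j,H}(r)=r^{-1}(1-e^{-r})R_j(r)h$. By \eqref{t1d} and Proposition \ref{p1}(ii),
\begin{equation}\label{t1f}
\|(R_1(r)-R_2(r))h\|_{L^2(\cC)}\leq Cre^{-S'r}\|h\|_{L^2(\cC)}.
\end{equation}
Consider the bilinear forms
$$\cB_{p,z}(y_1,y_2)=\int_K(a_2-a_1)\nabla y_1\cdot\nabla y_2+\big(p^2(\rho_2-\rho_1)+p(b_2-b_1)+z(d_2-d_1)\big)y_1y_2\,dx.$$
Let $y_j\in N_j(r)$ and $f_j=\cL_j(r)(\chi y_j)=[A_j,\chi]y_j$. Then $f_j$ is supported in $\cC$, $\|f_j\|_{L^2}\leq C\|y_j\|_{H^1(\Omega)}$, and $R_j(r)f_j=\chi y_j$. Since the coefficients agree outside $K$,
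$$\langle(R_1(r)-R_2(r))f_1,f_2\rangle=\langle\chi y_1,\cL_2(r)\chi y_2\rangle-\langle\cL_1(r)\chi y_1,\chi y_2\rangle=\cB_{r,r^\alpha}(y_1,y_2).$$
For the family $\cB_{p,p^\alpha}$, estimate \eqref{t1f} therefore gives $\mu(r)\leq Cre^{-S'r}$. Also $\mu(p)\leq C|p|^2$ for $|p|\geq1$. So Proposition \ref{p3} applies with $S_+=S'-1$ and $S_-=1$. By Lemma \ref{l3} and Green's formula, for $(p,z)$ near $(0,0)$ we have
$$0=\cB_{p,z}\big(\cP_1(p,z)h_1,\cP_2(p,z)h_2\big)=\int_{\pa\Omega}h_1\big(\pa_\nu\cP_2(p,z)-\pa_\nu\cP_1(p,z)\big)h_2.$$
This is \eqref{t1e}.

\textbf{Step 3.} We use the solution of Gelfand's problem by the boundary control method, see \cite{BK} and \cite[Theorem 3.3]{KKL}. It reads as follows. Let $g_1,g_2$ be smooth Riemannian metrics and $q_1,q_2$ smooth real functions on the compact connected manifold $\overline\Omega$. Assume that the Dirichlet operators $-\Delta_{g_j}+q_j$ have the same eigenvalues, and orthonormal bases of eigenfunctions with the same normal derivatives on $\pa\Omega$. Then there is a diffeomorphism $\Psi$ of $\overline\Omega$, fixing $\pa\Omega$ pointwise, such that $g_1=\Psi^*g_2$ and $q_1=q_2\circ\Psi$.

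Let $g_j$ be the metric on $\overline\Omega$ whose dual form is $d_j^{-1}a_j\xi\cdot\xi$, and define $\kappa_j>0$ by $d_j\,dx=\kappa_j^2\,dV_{g_j}$. Then $d_j^{-1}A_j=-\kappa_j^{-2}\dv_{g_j}(\kappa_j^2\nabla_{g_j}\,\cdot\,)$, and so
$$\kappa_jd_j^{-1}\cL_j(p,z)\kappa_j^{-1}=-\Delta_{g_j}+q_{j,p}+z,\qquad q_{j,p}=\frac{\Delta_{g_j}\kappa_j}{\kappa_j}+\frac{p^2\rho_j+pb_j}{d_j}.$$
Fix a small real $p$. Identity \eqref{t1e} continues meromorphically to all $z\in\C$. By \eqref{res}, the two operators have the same eigenvalues, and for each eigenvalue the same tensor $\sum_i\pa_\nu\varphi_i\otimes\pa_\nu\varphi_i$. The functions $\pa_\nu\varphi_i$ are linearly independent, so they agree for the two operators after an orthogonal change of basis. Since $g_1=g_2$ and $\kappa_1=\kappa_2$ near $\pa\Omega$, the theorem above applies to $-\Delta_{g_j}+q_{j,p}$ and provides an isometry $\Psi_p$.

This isometry preserves the geodesics normal to $\pa\Omega$, so it is the identity near $\pa\Omega$. The set of points of $\Omega\setminus K$ at which $\Psi_p$ agrees with the identity to first order is closed in $\Omega\setminus K$. It is also open, because $g_1=g_2$ there and isometries commute with the exponential map. Every component of the collar $\Omega\setminus K$ reaches $\pa\Omega$, so $\Psi_p=\mathrm{id}$ on $\overline\Omega\setminus K$. Two isometries that agree on an open set are equal. Hence $\Psi=\Psi_p$ does not depend on $p$, and $\Psi=\mathrm{id}$ if $L_{0,1}=L_{0,2}$. We extend $\Psi$ to $M$ by the identity.

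Comparing the powers of $p$ in $q_{1,p}=q_{2,p}\circ\Psi$, we get
$$\rho_1/d_1=(\rho_2/d_2)\circ\Psi,\qquad b_1/d_1=(b_2/d_2)\circ\Psi,\qquad q_{1,0}=q_{2,0}\circ\Psi.$$
Both $\kappa_1$ and $\kappa_2\circ\Psi$ are annihilated by $-\Delta_{g_1}+q_{1,0}$, and they have the same boundary values. This operator is conjugate to $d_1^{-1}A_1$, whose Dirichlet problem is uniquely solvable, so $\kappa_1=\kappa_2\circ\Psi$. We conclude that
\begin{equation}\label{t1g}
d_1^{-1}L_{0,1}=\Psi^*(d_2^{-1}L_{0,2})\quad\textrm{on }\Omega.
\end{equation}

\textbf{Step 4.} Let $d_0(x)$ be the attenuation coefficient of $L_{0,1}$, and let $d_j(t,x)$ denote again that of $L_j$. Put $m_1=d_0/d_1$ and $m_2=d_0/(d_2\circ\Psi)$ on $[0,T]\times\Omega$, and $m_1=m_2=1$ elsewhere. By \eqref{t1a}, these functions are smooth, positive, and equal to $1$ for $x\notin K$. The admissible operators
$$L_1'=m_1L_1,\qquad L_2'=m_2\Psi^*L_2$$
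have the same time-independent attenuation coefficient $d_0$. By \eqref{t1g}, both are equal to $L_{0,1}$ outside $[T_0,T]\times K$. Consequently $(L_1')^\sharp$ and $(L_2')^\sharp$ are equal to $L_{0,1}$ outside $[0,T-T_0]\times K$.

By \eqref{gauge}, identity \eqref{t1c} also holds for $L_1'$ and $L_2'$. Hence \eqref{rec} gives
$$u_{(L_1')^\sharp,H}=u_{(L_2')^\sharp,H}\quad\textrm{on }(T-\eps,T)\times\cO_1$$
for every $H\in L^2((0,T)\times M)$ vanishing outside $(0,T)\times\cO_2$. We apply Theorem \ref{t2} with the roles of $\cO_1$ and $\cO_2$ exchanged. It shows that $(L_1')^\sharp$ and $(L_2')^\sharp$ are proportional at each point of $\cD^+((L_1')^\sharp,\cO_2)$. They are in fact equal there, since they coincide for $x\notin K$ and share the coefficient $d_0>0$ for $x\in K$.

The image of $\cD^+((L_1')^\sharp,\cO_2)$ under $t\mapsto T-t$ is the open set $\cD^-(L_1,\cO_2)$. Reversing time and transposing the differential parts, we obtain $L_1'=L_2'$ in $\cD^-(L_1,\cO_2)$. This is \eqref{t1b} with $m=m_2/m_1$. \qed

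\end{document}
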